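\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Finite DG subcategories and exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodzenta used $A_\infty$ categories to prove that a full exceptional collection on a smooth projective variety is described by an ordered DG category with finite dimensional spaces of morphisms. We construct such a category by linear algebra, as a subcategory of any given enhancement. The proof consists of splitting a complex of vector spaces and one induction.
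\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma$ be a full exceptional collection on a smooth projective variety $X$. When $\sigma$ is strong, a theorem of Bondal \cite{B} identifies $D^b(\mathrm{Coh}(X))$ with the derived category of a finite dimensional algebra. For arbitrary $\sigma$, Bondal and Kapranov \cite{BK} replace this algebra by the DG category $\cC_\sigma$ which the objects of $\sigma$ span in an enhancement. The complexes of morphisms in $\cC_\sigma$ have finite dimensional cohomology but are usually infinite dimensional themselves. The main theorem of Bodzenta's paper \cite[Theorem 2.13 and Corollary 2.14]{Bo} says that $\cC_\sigma$ can be exchanged for a finite ordered DG category without changing the derived category.

Bodzenta's proof passes to a minimal $A_\infty$ model, makes its units strict, returns to DG categories by the bar and cobar constructions, and compares $A_\infty$ modules with DG modules. One can also return to DG categories by the $A_\infty$ Yoneda embedding; see \cite{S} and \cite[Section 2]{Su} for modules over directed $A_\infty$ categories. Raedschelders and Stevenson take this route in \cite[Appendix A]{G} to treat the related case of connective DG algebras. Orlov \cite[Section 2]{O} obtains finite dimensional models for full separable semi-exceptional collections by gluing DG categories along perfect bimodules. Each of these methods builds a new category, which then has to be compared with the old one.

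In this paper we show that $\cC_\sigma$ already contains a finite ordered DG subcategory with the same cohomology. We choose the morphisms from the $i$-th object to the $j$-th one by induction on $j-i$. The earlier choices force a finite dimensional space of compositions on us, and we enlarge it to a finite dimensional subcomplex with the correct cohomology. The differential and the composition are inherited, so there are no signs or identities to verify, and the comparison functor is an inclusion. The argument works over any field and needs neither $A_\infty$ structures nor gluing.

The ingredients are familiar. Discarding backward morphisms and non-scalar endomorphisms is the passage to a directed subcategory, as in Seidel's book \cite{S}. The splitting of a complex that we use is the usual first step of homotopy transfer. Correcting cohomology step by step goes back to the constructions of Tate \cite{T} and Sullivan \cite{Sul}, who adjoin free generators. What we add is the observation that for an exceptional collection the corrections can be made inside the given complexes, once for each pair of objects.

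Section 1 fixes the terminology and recalls two standard facts, both also used in \cite{Bo}, which do not concern finiteness. The whole construction is contained in Lemma \ref{lem} and the proof of Theorem \ref{main}.

\section{DG categories and enhancements}

Our references for this section are \cite{BK}, \cite{BLL} and \cite{K}. All categories are linear over a field $k$. A graded vector space is the direct sum of its homogeneous components, and its dimension is the total one.

\subsection*{DG categories}

For a DG category $\cC$ we write $\partial$ for the differential and $H(\cC)$ for the graded category with the same objects and with morphisms $H(\cC(C,C'))$. A DG functor is a \emph{quasi-isomorphism} if it is bijective on objects and induces quasi-isomorphisms on all complexes of morphisms.

\begin{dfn}
A graded or DG category $\cC$ is \emph{finite} if it has finitely many objects and all the spaces $\cC(C,C')$ are finite dimensional. It is \emph{ordered} by a partial order $\preceq$ on its objects if $\cC(C,C')=0$ unless $C\preceq C'$.
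\end{dfn}

The derived category $D(\cC)$ is obtained from right DG $\cC$-modules by inverting quasi-isomorphisms. Following \cite{Bo}, we write $D^b(\cC)$ for its subcategory of compact objects. A module is \emph{semi-free} if it is the union of submodules $0=M_0\subset M_1\subset\ldots$ whose successive quotients are direct sums of shifts of representable modules. Every module is quasi-isomorphic to a semi-free one, and derived tensor products are computed on semi-free modules (see \cite{D}, \cite{K}).

The next fact is well known \cite[Section 6.1]{K}. We recall the usual proof.

\begin{prop}\label{invariance}
If $\cA\to\cC$ is a quasi-isomorphism of small DG categories, then restriction of modules is an equivalence $D(\cC)\to D(\cA)$ of triangulated categories.
\end{prop}

\begin{proof}
Restriction has the left adjoint $-\otimes^{\mathbf L}_{\cA}\cC$. On a representable module the unit of the adjunction is the quasi-isomorphism $\cA(-,C)\to\cC(-,C)$. Taking shifts, direct sums, extensions and increasing unions, we see that the unit is a quasi-isomorphism on every semi-free module. Hence it is invertible. Since $\cA$ and $\cC$ have the same objects, restriction reflects isomorphisms, so the triangle identity shows that the counit is invertible too.
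\end{proof}

\subsection*{Exceptional collections}

Objects $E_1,\ldots,E_n$ of a triangulated category $\cD$ form an \emph{exceptional collection} if the graded space $\bigoplus_p\cD(E_i,E_j[p])$ is $k$ for $i=j$ and zero for $i>j$. The collection is \emph{full} if it generates $\cD$ as a triangulated category. An \emph{enhancement} of $\cD$ is a pretriangulated DG category $\mathcal{B}$ together with an exact equivalence $H^0(\mathcal{B})\simeq\cD$.

\begin{thm}[Bondal and Kapranov]\label{BK}
Let $\cD$ be an enhanced triangulated category in which idempotents split, and let $\sigma$ be a full exceptional collection in $\cD$. Let $\cC_\sigma$ be the full DG subcategory of the enhancement on the objects of $\sigma$. Then $\cD\simeq D^b(\cC_\sigma)$.
\end{thm}

Indeed, \cite[Theorem 1]{BK} identifies $\cD$ with the homotopy category of twisted complexes over $\cC_\sigma$, whose idempotent completion is $D^b(\cC_\sigma)$; see \cite{BLL} or \cite[Section 5]{K}.

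\section{Finite DG subcategories associated to exceptional collections}

\subsection*{Subcomplexes}

\begin{lem}\label{lem}
Let $V$ be a complex of vector spaces with finite dimensional cohomology. Every finite dimensional subspace $P\subset V$ lies in a finite dimensional subcomplex $W$ such that $W\hookrightarrow V$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Choose graded complements $K$ to $\partial V$ in $\ker\partial$ and $S$ to $\ker\partial$ in $V$. Then $K\cong H(V)$ is finite dimensional, $\partial$ is injective on $S$, and
\[
V=K\oplus S\oplus\partial S.
\]
Write each vector of a basis of $P$ as $z+s+\partial s'$ with $z\in K$ and $s,s'\in S$. Let $T\subset S$ be spanned by the finitely many homogeneous components of these $s$ and $s'$. The subcomplex
\[
W=K\oplus T\oplus\partial T
\]
is finite dimensional and contains $P$. Both $T\oplus\partial T$ and $S\oplus\partial S$ are acyclic, so the map $H(W)\to H(V)$ is the identity of $K$.
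\end{proof}

\subsection*{Finiteness}

\begin{thm}\label{main}
Let $\cC$ be a DG category whose cohomology $H(\cC)$ is finite, is ordered by $\preceq$, and satisfies $H(\cC)(C,C)=k$ for every object $C$. Then $\cC$ contains a finite DG subcategory $\cA$, ordered by $\preceq$ and with $\cA(C,C)=k\cdot\id_C$ for every $C$, whose inclusion is a quasi-isomorphism. In particular, $D(\cC)\simeq D(\cA)$.
\end{thm}

\begin{proof}
Number the objects $C_1,\ldots,C_n$ so that $C_i\preceq C_j$ implies $i\leq j$. We choose finite dimensional subcomplexes $A_{ij}\subset\cC(C_i,C_j)$ whose inclusions are quasi-isomorphisms. The assumptions on $H(\cC)$ allow us to take
\[
A_{ii}=k\cdot\id_{C_i},\qquad A_{ij}=0\quad\text{if } C_i\not\preceq C_j.
\]
For $C_i\prec C_j$ we use induction on $j-i$. The span of compositions
\[
P_{ij}=\sum_{i<l<j}A_{lj}\circ A_{il}\ \subset\ \cC(C_i,C_j)
\]
involves only subcomplexes chosen earlier, so it is finite dimensional (and zero if $j=i+1$). Let $A_{ij}\supset P_{ij}$ be a subcomplex given by Lemma \ref{lem}.

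We check that $A_{lj}\circ A_{il}\subset A_{ij}$ for all $i,l,j$. The left hand side is zero unless $C_i\preceq C_l\preceq C_j$. If $l=i$ or $l=j$, one factor consists of multiples of the identity. Otherwise $C_i\prec C_l\prec C_j$, and the left hand side lies in $P_{ij}\subset A_{ij}$.

Thus $\cA(C_i,C_j)=A_{ij}$ defines the required DG subcategory. The last assertion follows from Proposition \ref{invariance}.
\end{proof}

\begin{cor}\label{cor}
For every full exceptional collection $\sigma=\langle\cE_1,\ldots,\cE_n\rangle$ on a smooth projective variety $X$ there is a finite ordered DG category $\cA_\sigma$ with objects $\cE_1,\ldots,\cE_n$ such that
\[
D^b(\mathrm{Coh}(X))\simeq D^b(\cA_\sigma)\qquad\text{and}\qquad H^p(\cA_\sigma(\cE_i,\cE_j))=\mathrm{Ext}^p_X(\cE_i,\cE_j).
\]
It can be found inside any given enhancement of $D^b(\mathrm{Coh}(X))$.
\end{cor}

\begin{proof}
Fix an enhancement, for instance the one given by injective resolutions. Idempotents split in $D^b(\mathrm{Coh}(X))$, so this category is equivalent to $D^b(\cC_\sigma)$ by Theorem \ref{BK}. The cohomology of $\cC_\sigma(\cE_i,\cE_j)$ is $\bigoplus_p\mathrm{Ext}^p_X(\cE_i,\cE_j)$. It is finite dimensional because $X$ is smooth and projective, it is $k$ for $i=j$, and it vanishes for $i>j$. Theorem \ref{main} therefore gives a quasi-isomorphic finite ordered subcategory $\cA_\sigma\subset\cC_\sigma$. The equivalence $D(\cC_\sigma)\simeq D(\cA_\sigma)$ restricts to compact objects.
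\end{proof}

\begin{rem}
The model in \cite{Bo} is free as a graded category, although this is not part of the theorem stated there, while $\cA$ may have relations. On the other hand, the morphisms of $\cA$ are actual morphisms of $\cC$. One can even require $\cA$ to contain any prescribed finite set of morphisms $C_i\to C_j$ with $C_i\prec C_j$, by adding them to the spaces $P_{ij}$.
\end{rem}

\subsection*{Example}

The following case shows how $\cA$ records a Massey product. Let $\cC$ be as in Theorem \ref{main}, with objects $C_1\prec C_2\prec C_3\prec C_4$. Suppose that the spaces $H(\cC)(C_i,C_{i+1})$ for $i=1,2,3$ are one dimensional and are represented by closed morphisms $\alpha,\beta,\gamma$ of degree zero, with $\gamma\beta\alpha\neq0$ in $\cC$. Suppose also that $\cC(C_1,C_3)$ and $\cC(C_2,C_4)$ are acyclic. Choose $u$ and $v$ of degree $-1$ with $\partial u=\beta\alpha$ and $\partial v=\gamma\beta$. We can take
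\begin{gather*}
A_{12}=k\alpha,\qquad A_{23}=k\beta,\qquad A_{34}=k\gamma,\\
A_{13}=\mathrm{span}\{u,\beta\alpha\},\qquad A_{24}=\mathrm{span}\{v,\gamma\beta\}.
\end{gather*}
Then $P_{14}=\mathrm{span}\{\gamma u,v\alpha,\gamma\beta\alpha\}$. Its cohomology is spanned by the class of $\gamma u-v\alpha$, which represents, up to sign, the Massey product $\langle\gamma,\beta,\alpha\rangle$. If this product is a basis of $H(\cC)(C_1,C_4)$, we can take $A_{14}=P_{14}$. Then $\cA$ is the path category of the DG quiver
\[
\xymatrix{C_1\ar[r]_{\alpha}\ar@/^1.5pc/[rr]^{u} & C_2\ar[r]^{\beta}\ar@/_1.5pc/[rr]_{v} & C_3\ar[r]^{\gamma} & C_4}
\]
with $\partial u=\beta\alpha$ and $\partial v=\gamma\beta$.

\end{document}
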